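\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{\bf Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{A short proof that many odd zeta values are irrational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fischler, Sprang and Zudilin showed that, for $\eps>0$ and large odd $s$, the list $\zeta(3),\zeta(5),\ldots,\zeta(s)$ contains at least $2^{(1-\eps)\frac{\log s}{\log\log s}}$ irrational numbers. We give a short, self-contained proof. It yields the larger bound $\frac15\sqrt{s/\log s}$, whose order of growth was first reached by Lai and Yu.

The idea is to remove one pair of zeros from the auxiliary rational function. A single term then dominates the linear form, so that non-vanishing requires neither Laplace's method nor a determinant.
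\end{abstract}

\section*{Introduction}

By the theorems of Euler and Lindemann, the Riemann zeta function takes transcendental values at the positive even integers. The same is expected at the odd integers $s\geq3$, but there even irrationality is hard to establish. Ap\'ery \cite{Apery} proved it for $\zeta(3)$ in 1978, and a proof for $\zeta(5)$ was posted by Fauzan \cite{Fauzan} in September 2026. Ball and Rivoal \cite{BR,Rivoal} were the first to show that infinitely many odd zeta values are irrational: they bounded the dimension of the $\Q$-span of $1,\zeta(3),\zeta(5),\ldots,\zeta(s)$ from below by $\frac{1+o(1)}{1+\log2}\log s$.

\bigskip

In 2018 Zudilin \cite{Zudilin} found a way to remove an unwanted zeta value from a linear form, by summing the same rational function over the integers and over the half-integers. Sprang \cite{Sprang} extended it to larger denominators, and this led to the following result \cite[Theorem~2]{FSZ}.

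\begin{Th}[Fischler--Sprang--Zudilin]\label{thFSZ}
For every $\eps>0$ there is an $s_0$ such that, for all odd $s\geq s_0$, at least
$$2^{(1-\eps)\frac{\log s}{\log\log s}}$$
of the numbers $\zeta(3),\zeta(5),\ldots,\zeta(s)$ are irrational.
\end{Th}

The proof in \cite{FSZ} starts from the function
$$R(t)=D^{3Dn}\,n!^{s+1-3D}\,\frac{\prod_{j=0}^{3Dn}(t-n+\frac jD)}{\prod_{j=0}^n(t+j)^{s+1}},$$
where $D$ is a product of small primes. For each divisor $q$ of $D$, the sum $S_q=\sum_{m\geq1}R(m/q)$ is a small linear form in $1$ and the numbers $q^i\zeta(i)$ with $i$ odd. If few zeta values are irrational, then a combination $\sum_q w_qS_q$ involves none of them. The weights $w_q$ have both signs, and the longest part of the proof serves to show that this combination is not zero. One proves by Laplace's method that $S_q\sim qS_1$ as $n\to\infty$ \cite[Lemma~3]{FSZ}, and uses a generalized Vandermonde determinant \cite[Lemma~4]{FSZ} to arrange that $\sum_q w_q\,q\neq0$.

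\bigskip

Several stronger results are now available. Lai and Yu \cite{LY} replaced the divisors of $D$ by the integers with small Euler totient and obtained $1.19\sqrt{s/\log s}$ irrational values, keeping both steps of the non-vanishing argument; Lai \cite{Lai} raised the constant to $1.28$. Fischler \cite{Fischler} obtained $0.21\sqrt{s/\log s}$ linearly independent values, by means of Siegel's lemma and a generalization of Shidlovsky's lemma. Most recently Fischler, Lai, Sprang and Zudilin \cite{FLSZ} reached $2.78\sqrt{s\log\log s/\log s}$ irrational values, through a non-vanishing theorem for Hankel determinants of signed measures. Yet another route to non-vanishing, based on valuations at an auxiliary prime, was introduced by Lai and Sprang \cite{LS} for $p$-adic zeta values and applied by Kumar and Tosi \cite{KT} to Dirichlet $L$-values.

\bigskip

We shall deduce Theorem~\ref{thFSZ} from an explicit statement that has a much shorter proof.

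\begin{Th}\label{thmain}
Let $D$ be a positive integer and $s$ an odd integer such that
\begin{equation}\label{eqhyp}
2^{s-1}\geq(100D)^{32D(D+1)}.
\end{equation}
Then at least $D$ of the numbers $\zeta(3),\zeta(5),\ldots,\zeta(s)$ are irrational.
\end{Th}

For large $s$ one may take $D\geq\frac15\sqrt{s/\log s}$. This exceeds the bound of Theorem~\ref{thFSZ} but not those of \cite{LY,Lai,FLSZ}; our contribution is the proof.

\bigskip

The new ingredient is the position of the zeros. Apart from its poles, our rational function $R_n$ vanishes at all fractions in $(-16n,16n)$ with denominator at most $D$, \emph{except} at the two points $\pm x_n$, where $x_n=8n-\frac1D$. The series with step $1/D$ therefore consists of the term $R_n(x_n)$, a long run of zeros, and a tail. The series with step $1/q$ for $q<D$ miss the point $x_n$ and consist of a tail only. Crude inequalities show that every tail is negligible compared with $R_n(x_n)$, so that \emph{any} fixed combination with $w_D\neq0$ is non-zero for large $n$.

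In this way Laplace's method, Stirling's formula and the Vandermonde determinant all disappear. Nor do we need the prime number theorem, Hurwitz zeta values, or any estimate for the divisor or totient function. The only information on the distribution of primes is a Chebyshev bound, whose proof is recalled below.

The rest of the framework comes from earlier work. The symmetry that removes even zeta values and the use of a long range of zeros are due to Ball and Rivoal \cite{BR,Rivoal}, and the elimination procedure to \cite{Zudilin,Sprang,FSZ}. Sprang \cite{Sprang} discovered that zeros between the poles control the denominator of the constant term. Working with many small denominators, rather than with the divisors of one integer, is the idea of \cite{LY}. An arbitrary non-zero vector of weights also suffices in \cite{FLSZ}, for a different reason. Finally, omitting one linear factor to single out one term recalls the classical proofs of the transcendence of $e$, where that term is detected by a congruence rather than by its size.

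\bigskip

The linear forms are defined in \S\ref{sec1}. We show in \S\ref{sec2} that their coefficients are integers, and in \S\ref{sec3} that one term dominates. Both theorems are deduced in \S\ref{sec4}.

\section{Construction of the linear forms}\label{sec1}

Fix $D$ and $s$ as in Theorem~\ref{thmain}, and put $h=16D(D+1)$ and $c=70D$. Since $2c^2\leq(100D)^2$, assumption \eqref{eqhyp} gives
\begin{equation}\label{eqch}
c^{2h}\leq2^{s-1-h};
\end{equation}
in particular $s>h$. The parameter $n\geq2$ runs through the powers of $2$. We write
$$d_n=\operatorname{lcm}(1,\ldots,n),\qquad K=\Big\{k\in\Z:\ |k|\leq\frac n2\Big\},\qquad x_n=8n-\frac1D.$$

For $1\leq q\leq D$ and $0\leq j<16q$, let
$$B_{q,j}(t)=\binom{qt-jn}{n}=\frac1{n!}\prod_{m=jn}^{(j+1)n-1}(qt-m),$$
with one exception: for $(q,j)=(D,8D-1)$ we take $\binom{qt-jn}{n-1}$ instead. This removes the last linear factor, which is $Dt-(8Dn-1)=D(t-x_n)$. We refer to the $h$ polynomials $B_{q,j}(t)$ and $B_{q,j}(-t)$ as \emph{blocks}. Each block has degree at most $n$ and takes integer values on $\Z$. No block vanishes at $x_n$, because $x_n>0$ and $qx_n\notin\Z$ for $1\leq q<D$.

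Our rational function is
\begin{equation}\label{eqR}
R_n(t)=G(t)^s\prod_{q=1}^D\prod_{j=0}^{16q-1}B_{q,j}(t)\,B_{q,j}(-t),
\qquad\mbox{where}\quad G(t)=\frac{d_n\,n!}{\prod_{k\in K}(t-k)}.
\end{equation}
It is odd, since $G$ is an odd function and $s$ is odd. Its degree is at most $hn-s(n+1)\leq-2$. By construction, for $1\leq q\leq D$,
\begin{equation}\label{eqzeros}
R_n(x)=0\quad\mbox{whenever}\quad x\in\tfrac1q\Z\setminus K,\quad|x|<16n,\quad x\neq\pm x_n.
\end{equation}
We write the decomposition of $R_n$ into partial fractions as
\begin{equation}\label{eqpf}
R_n=\sum_{k\in K}P_k,\qquad P_k=\sum_{i=1}^sa_{i,k}\,u_k^i,\qquad u_k(t)=\frac{d_n}{t-k},
\end{equation}
and consider, for $1\leq q\leq D$, the convergent series
$$r_{n,q}=\sum_{m>qn/2}R_n\Big(\frac mq\Big).$$

The next computation is standard; compare \cite[Lemma~1]{FSZ}.

\begin{Lem}\label{lemforms}
For $1\leq q\leq D$ we have
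$$r_{n,q}=\rho_{0,q}+\sum_{\substack{3\leq i\leq s\\ i\ \mathrm{odd}}}\rho_i\,q^i\,\zeta(i),$$
where
$$\rho_i=d_n^i\sum_{k\in K}a_{i,k}\qquad\mbox{and}\qquad
\rho_{0,q}=-\sum_{k\in K}\ \sum_{qk<m\leq qn/2}P_k\Big(\frac mq\Big).$$
\end{Lem}

\begin{proof}
Fix $n$ and let $M\to\infty$. The substitution $\ell=m-qk$ gives
$$\sum_{qk<m\leq M}u_k\Big(\frac mq\Big)^i=d_n^i\,q^i\sum_{\ell=1}^{M-qk}\frac1{\ell^i}
=d_n^i\,q^i\sum_{\ell=1}^{M}\frac1{\ell^i}+o(1).$$
Multiplying by $a_{i,k}$ and summing over $i$ and $k$, we find
$$\sum_{qn/2<m\leq M}R_n\Big(\frac mq\Big)=\rho_{0,q}+\sum_{i=1}^s\rho_i\,q^i\sum_{\ell=1}^M\frac1{\ell^i}+o(1).$$
Here $\rho_1=\lim_{t\to\infty}tR_n(t)=0$. Moreover $a_{i,-k}=(-1)^{i+1}a_{i,k}$ because $R_n$ is odd, so that $\rho_i=0$ for even $i$. It remains to pass to the limit.
\end{proof}

\section{Arithmetic of the coefficients}\label{sec2}

\begin{Lem}\label{lemarith}
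The coefficients $\rho_i$ and $\rho_{0,q}$ in Lemma~\ref{lemforms} are integers.
\end{Lem}

The argument for $\rho_i$ is the usual one, and that for $\rho_{0,q}$ is a reformulation of Sprang's \cite[Lemma~1.4]{Sprang}; see also \cite[Lemma~2]{FSZ}. In our normalization both rest on the identity
\begin{equation}\label{equu}
u_ku_\ell=\frac{d_n}{k-\ell}\,(u_k-u_\ell)\qquad\mbox{for distinct } k,\ell\in K,
\end{equation}
in which $d_n/(k-\ell)$ is an integer.

\begin{proof}[Proof of Lemma~\ref{lemarith}]
If $B$ is a block or the constant $1$, then $GB$ vanishes at infinity and has at most simple poles. Computing the residues gives
$$GB=\sum_{k\in K}(-1)^{n/2-k}\binom{n}{n/2-k}B(k)\,u_k,$$
a combination of the $u_k$ with integer coefficients. As $s>h$, the function $R_n$ is a product of $s$ such combinations. By \eqref{equu}, a monomial involving two different $u_k$ is an integer combination of non-constant monomials of lower degree. Repeating this reduction we arrive at \eqref{eqpf}, with all $a_{i,k}\in\Z$. Hence $\rho_i\in\Z$.

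\bigskip

For $\rho_{0,q}$ it suffices to show that $P_k(x)\in\Z$ whenever $k\in K$, $x\in\frac1q\Z$ and $k<x\leq n/2$. If $x$ is an integer, then $1\leq x-k\leq n$, so that $u_k(x)$ and $P_k(x)$ are integers.

Suppose now that $x\notin\Z$. For $\ell\in K\setminus\{k\}$, write $u_k(x)=a/b$ and $u_\ell(x)=a'/b'$ in lowest terms. Then \eqref{equu} reads $aa'=\frac{d_n}{k-\ell}(ab'-a'b)$. A prime dividing both $b$ and $b'$ would divide $aa'$, which is impossible. Thus the denominator of $P_k(x)$ is coprime to that of $P_\ell(x)$ for every $\ell\neq k$. But $R_n(x)=0$ by \eqref{eqzeros}, that is, $P_k(x)=-\sum_{\ell\neq k}P_\ell(x)$. The denominator of $P_k(x)$ is therefore $1$.
\end{proof}

\section{Size of the linear forms}\label{sec3}

The following lemma takes the place of both Lemma~3 and Lemma~4 of \cite{FSZ}.

\begin{Lem}\label{lemsize}
The numbers $R_n(x_n)$ are non-zero and tend to $0$ as $n\to\infty$. Moreover,
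$$\lim_{n\to\infty}\frac{r_{n,q}}{R_n(x_n)}=\begin{cases}1&\mbox{if } q=D,\\ 0&\mbox{if } 1\leq q<D.\end{cases}$$
\end{Lem}

We shall use Chebyshev's bound $d_n\leq4^n$, which for powers of $2$ follows by induction. Indeed, $d_{2m}/d_m$ is the product of the primes that have a power in $(m,2m]$, and by Legendre's formula each of them divides $\binom{2m}{m}\leq4^m$.

\begin{proof}[Proof of Lemma~\ref{lemsize}]
We first check that, for every block $B$ and every real $y\geq1$,
\begin{equation}\label{eqB}
|B(yx_n)|\leq(cy)^n\qquad\mbox{and}\qquad|B(x_n)|\geq c^{-n}.
\end{equation}
Let $\nu\in\{n-1,n\}$ be the degree of $B$. Then $\nu!\,B(t)$ is the product of the factors $\pm qt-m$, where $\pm q$ is fixed and $m$ runs through $\nu$ consecutive integers in $[0,16Dn)$. At $t=yx_n$ each factor has absolute value at most $24Dny$. The upper bound follows, since $n^\nu/\nu!\leq e^n$ and $24e<70$. At $t=x_n$ the factors are distinct non-zero elements of $\frac1D\Z$. When they are ordered by absolute value, the $i$-th one has absolute value at least $i/(2D)$, whence $|B(x_n)|\geq(2D)^{-\nu}\geq c^{-n}$.

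Next, for $y\geq1$ we have
\begin{equation}\label{eqG}
0<G(x_n)\leq\Big(\frac47\Big)^n\qquad\mbox{and}\qquad0<G(yx_n)\leq y^{-n}\,G(x_n).
\end{equation}
The first bound holds because $d_n\,n!\leq(4n)^n$ and $x_n-k\geq7n$ for all $k\in K$. For the second, pair $k$ with $-k$ in the denominator of $G$ and use $y^2x_n^2-k^2\geq y^2(x_n^2-k^2)$.

\bigskip

We now insert \eqref{eqB} and \eqref{eqG} in \eqref{eqR}. As $c^h\leq2^{s/2}$ by \eqref{eqch}, we obtain
$$0<|R_n(x_n)|\leq\Big(\frac47\Big)^{sn}c^{hn}\leq\Big(\frac{32}{49}\Big)^{sn/2},$$
which is the first assertion. For $y\geq2$, Eq.~\eqref{eqch} gives $c^{2h}\leq y^{s-1-h}$, and so
\begin{equation}\label{eqratio}
\bigg|\frac{R_n(yx_n)}{R_n(x_n)}\bigg|\leq y^{-sn}(c^2y)^{hn}\leq y^{-n}.
\end{equation}
By \eqref{eqzeros}, all terms of $r_{n,q}$ with $m<16qn$ vanish, except for the term $R_n(x_n)$, which occurs exactly when $q=D$. If $m\geq16qn$, then $m/q=yx_n$ with $y\geq m/(8qn)\geq2$. Hence \eqref{eqratio} and comparison with an integral yield
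$$\sum_{m\geq16qn}\bigg|\frac{R_n(m/q)}{R_n(x_n)}\bigg|\leq\sum_{m\geq16qn}\Big(\frac{8qn}{m}\Big)^n
\leq2^{-n}\Big(1+\frac{16qn}{n-1}\Big),$$
and the right-hand side tends to $0$.
\end{proof}

\section{Elimination of the irrational values}\label{sec4}

Let $D$ and $s$ be as in Theorem~\ref{thmain}, and let $I$ be the set of odd $i\in[3,s]$ with $\zeta(i)\notin\Q$. Suppose that $I$ has fewer than $D$ elements. The system
$$\sum_{q=1}^Dw_q\,q^i=0\qquad(i\in I)$$
then has more unknowns than equations, so it has a non-zero solution in integers. We multiply this solution by a common denominator of the rational numbers among $\zeta(3),\zeta(5),\ldots,\zeta(s)$, and get
\begin{equation}\label{eqw}
\bigg(\sum_{q=1}^Dw_q\,q^i\bigg)\zeta(i)\in\Z\qquad\mbox{for all odd } i\in[3,s].
\end{equation}
Replacing $D$ by the largest $q$ with $w_q\neq0$ preserves both \eqref{eqhyp} and \eqref{eqw}, so we may assume that $w_D\neq0$.

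Apply the construction of \S\ref{sec1} with this $D$, and put
$$\widetilde r_n=\sum_{q=1}^Dw_q\,r_{n,q}.$$
By Lemmas~\ref{lemforms} and~\ref{lemarith} together with \eqref{eqw}, this number is an integer. Since the $w_q$ do not depend on $n$, Lemma~\ref{lemsize} gives
$$\widetilde r_n=\big(w_D+o(1)\big)R_n(x_n),$$
so that $0<|\widetilde r_n|<1$ for large $n$. No integer has this property, and Theorem~\ref{thmain} is proved.

\bigskip

Finally, take $D=\big\lceil\frac15\sqrt{s/\log s}\,\big\rceil$. As $s\to\infty$ we have
$$32D(D+1)\log(100D)\sim\frac{16}{25}\,s,$$
and $\frac{16}{25}<\log2$, so that \eqref{eqhyp} holds for all large odd $s$. For these $s$, at least $\frac15\sqrt{s/\log s}$ of the numbers $\zeta(3),\zeta(5),\ldots,\zeta(s)$ are irrational. Since $2^{\log s/\log\log s}=s^{o(1)}$, Theorem~\ref{thFSZ} follows.

\bigskip

\begin{Rem}
The signs of the terms of $r_{n,q}$ played no role, so the proof also applies to a real Dirichlet character $\chi$ modulo $T$. Keep only those $q$ that are multiples of $T$, and insert $\chi(m)$ in the sums defining $r_{n,q}$ and $\rho_{0,q}$. As $\chi(m)=\chi(m-qk)$, Lemmas~\ref{lemforms} and~\ref{lemarith} hold with $L(i,\chi)$ in place of $\zeta(i)$, and for $T\mid D$ the dominant term is $\chi(-1)R_n(x_n)$. One may also take $s$ even, in which case $R_n$ is even and $\rho_i=0$ for odd $i$. Thus, under \eqref{eqhyp}, at least $\lfloor D/T\rfloor$ of the values $L(i,\chi)$ with $2\leq i\leq s$ and $i\equiv s\pmod2$ are irrational. This recovers the main theorem of \cite{KT} with a smaller constant.
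\end{Rem}

\end{document}
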